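\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\db}{\bar\partial}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pr}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[Symplectomorphisms of Bott manifolds]
{Symplectomorphisms of Bott manifolds from almost complex deformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Bott manifolds, cohomological rigidity, symplectic toric manifolds, almost complex structures.}
\subjclass{Primary: 53D20; Secondary: 14M25, 57S12}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction.}

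By a theorem of Choi, Hwang and Jang \cite{chj}, every graded isomorphism between the integral cohomology rings of two Bott manifolds comes from a diffeomorphism. This fails for general toric manifolds (see \cite{fgil}). The symplectic version of the problem goes back to Masuda and Suh \cite{ms}. In its strong form, it asks whether an isomorphism that preserves the symplectic class comes from a symplectomorphism. We answer this question for a class of Bott manifolds defined by a condition on the cohomology ring, with no restriction on the dimension or on the K\"ahler class. We do not settle it for all Bott manifolds.

A Bott manifold $M$ is an iterated $\PP^1$-bundle. Let $y_1,\dots,y_n$ be the first Chern classes of the successive vertical tangent bundles. Their square-free monomials form a basis of $H^*(M,\QQ)$, so it makes sense to say that $y_i$ \emph{occurs} in a given class. We say that $y_j$ has \emph{step} $1$ if $y_j^2=0$, and step $s+1$ if $s$ is the largest step of a $y_i$ occurring in $y_j^2$. The step of a linear combination of the $y_i$ is the largest step that occurs in it.

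Call $y_j$ \emph{ambiguous} if $y_j^2=\beta^2=\beta'^2$ for two rational classes $\beta'\ne\pm\beta$ of smaller step than $y_j$. A class $y_i$ of step $1$ is \emph{solitary} if its primitive integral multiple is not congruent modulo $2$ to that of another $y_h$ of step $1$. A class $y_i$ of step $2$ is \emph{solitary} if $y_i^2$ is not a multiple of any $y_h^2$ with $h\ne i$. These notions depend only on the ring $H^*(M,\ZZ)$.

\begin{thm}\label{t:main}
Let $(M,\omega)$ and $(M',\omega')$ be Bott manifolds with K\"ahler forms. Assume that
\begin{itemize}
\item[$(*)$] every ambiguous class $y_j$ of $M$ has step at most $3$, and only solitary classes occur in its square.
\end{itemize}
Then every graded ring isomorphism $H^*(M',\ZZ)\to H^*(M,\ZZ)$ sending $[\omega']$ to $[\omega]$ is induced by a symplectomorphism $(M,\omega)\to(M',\omega')$.
\end{thm}

\begin{cor}\label{c:main}
The conclusion of Theorem~\ref{t:main} holds in each of the following cases.
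\begin{itemize}
\item[(a)] No class $y_j$ is ambiguous. This includes $H^*(M,\QQ)\cong H^*((\PP^1)^n,\QQ)$.
\item[(b)] $H^*(M,\ZZ/2)\cong H^*((\PP^1)^n,\ZZ/2)$, all $y_j$ have step at most $3$, and those of step $2$ have pairwise nonproportional squares.
\item[(c)] $H^*(M,\ZZ/2)\cong H^*((\PP^1)^n,\ZZ/2)$ and $n\le4$.
\end{itemize}
\end{cor}

The closest earlier result is due to Pabiniak and Tolman \cite{pt}. They used toric degenerations to treat the case in which all $y_j$ have step $1$ and the symplectic class is rational. Monotone Bott manifolds were treated in \cite{clmp} (see also \cite{c}), and related questions for products and bundles of projective spaces were studied in \cite{m2} and \cite{f}. Two difficulties appear in higher step. The smooth isomorphisms of bundles found by Ishida \cite{i}, on which \cite{chj} rests, give no control of positivity. Moreover, the class $[\omega]$ can leave the K\"ahler cone when the stages of a tower are changed one at a time (Example~\ref{ex}). We therefore deform the almost complex structure, without asking for integrability, and change all ambiguous stages at once. The symplectic forms are recovered from a taming lemma, which is a version of the inflation procedure (see \cite{m1}) for sections of sphere bundles.

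Section 1 puts a cohomology isomorphism into a normal form. In Section 2, we show that one holomorphic section at each stage of a tower is enough to identify its taming forms. Section 3 produces such sections by arbitrarily small deformations. In Section 4, we build one almost complex structure whose taming forms are identified with both $\omega$ and $\omega'$.

\section{Cohomology of Bott manifolds.}\label{s:coh}

This section recalls the cohomology ring and the K\"ahler cone of a Bott manifold. We then show that, after some elementary reductions, an isomorphism preserving a K\"ahler class matches the two towers stage by stage. For basic facts, see \cite{gk,cls}.

A \emph{Bott tower} is a sequence $M=M_n\to\dots\to M_0=\mathrm{pt}$, where $M_j=\PP(\OO\oplus L_j)$ for a holomorphic line bundle $L_j$ on $M_{j-1}$. Here $\PP$ denotes the bundle of lines, and we omit pullbacks from the notation. Put $\alpha_j=c_1(L_j)$ and $y_j=c_1(T_{M_j/M_{j-1}})$. Replacing $\alpha_j$ by $-\alpha_j$ changes neither $M_j$ nor $y_j$. The stages may be reordered in any way for which each $\alpha_j$ still involves only earlier stages.

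The \emph{normal class} of a section of a $\PP^1$-bundle is the first Chern class of its normal bundle. The two coordinate sections of $M_j$ have classes $(y_j\pm\alpha_j)/2$ and normal classes $\pm\alpha_j$. The elements $x_j=(y_j+\alpha_j)/2$ form a basis of $\Lambda=H^2(M,\ZZ)$, and $H^*(M,\ZZ)$ is the subring generated by $\Lambda$ in
$$H^*(M,\QQ)=\QQ[y_1,\dots,y_n]/(y_1^2-\alpha_1^2,\dots,y_n^2-\alpha_n^2).$$
On a smooth projective toric variety, a class is K\"ahler exactly when it is positive on the invariant curves. Hence, for a real class $\xi$ on $M_{j-1}$,
\begin{equation}\label{e:kah}
\xi+ty_j\text{ is K\"ahler on }M_j\iff t>0\text{ and }\xi\pm t\alpha_j\text{ are K\"ahler on }M_{j-1}.
\end{equation}
By convexity, $\xi$ is then K\"ahler too. Thus a K\"ahler class $\sum t_jy_j$ satisfies
\begin{equation}\label{e:pos}
t_j>0\text{ for all }j,\qquad t_h>|b|\,t_l\text{ whenever }\alpha_l=by_h.
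\end{equation}

For a set $S$ of indices, let $R_S$ be the rational span of the square-free monomials in the $y_i$ with $i\in S$.

\begin{lem}\label{l:root}
Suppose that $y_i^2\in R_S$ for all $i\in S$. If $z\in H^2(M,\QQ)$ and $z^2\in R_S$, then either $z\in R_S$, or $z$ is a multiple of a single $y_l$.
\end{lem}

\begin{proof}
Suppose $z\notin R_S$, and let $l$ be the largest index outside $S$ that occurs in $z$. Write $z=cy_l+z_1+z_2$, where $z_2\in R_S$ and $z_1$ involves only indices outside $S$ and smaller than $l$. The class $y_l$ occurs in none of $y_l^2$, $z_1^2$, $z_1z_2$, $z_2^2$. So the part of $z^2$ containing $y_l$ is $2cy_l(z_1+z_2)$, and $z_1+z_2=0$.
\end{proof}

Let a second tower with classes $y_j'$ have the same cohomology ring. Applying the lemma in that tower to $z=y_1,y_2,\dots$ in turn, we see that each $y_j$ is a multiple of some $y'_l$. This fact is due to Choi, Masuda and Murai \cite{cmm}. It shows that the notions of the introduction depend only on the ring.

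\begin{lem}\label{l:two}
Let $\beta'\ne\pm\beta$ be rational classes of degree two with $\beta^2=\beta'^2$, and let $i$ be the largest index occurring in either of them. Then
\begin{equation}\label{e:two}
\beta=ay_i+b\gamma,\qquad\beta'=by_i+a\gamma,\qquad a^2\ne b^2,\qquad\gamma^2=y_i^2,
\end{equation}
for some $a,b\in\QQ$ and $\gamma\in H^2(M_{i-1},\QQ)$.
\end{lem}

\begin{proof}
Write $\beta=ay_i+\beta_0$ and $\beta'=by_i+\beta_0'$. The terms of $\beta^2=\beta'^2$ containing $y_i$ give $a\beta_0=b\beta_0'$. Hence $\beta_0=b\gamma$ and $\beta_0'=a\gamma$ for some $\gamma$. The other terms give $(a^2-b^2)(y_i^2-\gamma^2)=0$, and $a=\pm b$ would imply $\beta'=\pm\beta$.
\end{proof}

If $\alpha_j=by_i$, then $2b$ is an integer, being the coefficient of $x_i$ in $\alpha_j$.

\begin{defn}
A \emph{reduction} of a tower replaces a single class $\alpha_j=by_i\ne0$
\begin{itemize}
\item[(R1)] by $b\alpha_i$, if $b\in\ZZ$;
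\item[(R2)] by $y_i/2$, if $b\notin\ZZ$, $|b|>1/2$ and $\alpha_i=0$.
\end{itemize}
The other $\alpha_l$ are kept as linear combinations of $y_1,\dots,y_n$. A tower is \emph{reduced} if it admits no reduction.
\end{defn}

A reduction preserves $\alpha_j^2$ and the residue of $\alpha_j$ modulo $2\Lambda$. So it preserves the integral cohomology ring, with the same classes $y_l$. Since (R1) lowers the largest index in $\alpha_j$, treating $j=2,\dots,n$ in order leads to a reduced tower.

\begin{lem}\label{l:redk}
A K\"ahler class remains K\"ahler after a reduction.
\end{lem}

\begin{proof}
For (R2), this follows from (\ref{e:kah}) and convexity. For (R1), by (\ref{e:kah}) it suffices to show the following for $c>0$: if both classes $\xi+(r\pm c)y_i$ are K\"ahler on $M_i$, then so are $\xi\pm c\alpha_i+ry_i$. The hypothesis gives $r>c$ and says that $\xi\pm(r+c)\alpha_i$ are K\"ahler. The four classes $\xi\pm c\alpha_i\pm r\alpha_i$ lie on the segment between these two.
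\end{proof}

In a reduced tower, $\alpha_l=by_h\ne0$ forces $2b$ to be odd. Then $\alpha_l\notin2\Lambda$, while $\alpha_h\in2\Lambda$ because $\alpha_l=2bx_h-b\alpha_h$. In particular,
\begin{equation}\label{e:depth}
\alpha_l=by_h\ne0\ \Longrightarrow\ \alpha_h\text{ is not a nonzero multiple of any }y_i.
\end{equation}

\begin{pr}\label{p:normal}
Suppose that the integral cohomology rings of two reduced towers are identified, and that some class is K\"ahler for both. Then the second tower can be reordered so that $y_j'=y_j$ for all $j$. Consequently, $\alpha_j'^2=\alpha_j^2$ and $\alpha_j'\equiv\alpha_j$ modulo $2\Lambda$.
\end{pr}

\begin{proof}
Let $\sum t_jy_j$ be the common K\"ahler class. By (\ref{e:pos}), each $y_j$ is a positive multiple of some $y'_l$. Suppose that $y_j'=y_j$ for $j\le k$. Put $R=R_{\{1,\dots,k\}}$, and let a bar denote images in the lattice $\Lambda/(\Lambda\cap R)$. For $l>k$, let $z_l$ be the primitive positive multiple of $\bar y_l$, and define $\tau_l$ by $t_l\bar y_l=\tau_lz_l$. The pairs $(z_l,\tau_l)$ are the same for both towers, up to order.

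Consider the indices $l>k$ with $y_l^2\in R$. Call such an index \emph{primary} if $\alpha_l\in R$. In that case $z_l=\bar x_l=\bar y_l/2$ and $\tau_l=2t_l$. Otherwise, Lemma~\ref{l:root} and (\ref{e:depth}) give $\alpha_l=by_h$ with $h$ primary and $2b$ odd. Then $\bar y_l=2\bar x_l-2b\bar x_h$ is primitive, so $z_l=\bar y_l\equiv z_h$ modulo $2$. By (\ref{e:pos}), we also have $\tau_l=t_l<2t_h=\tau_h$.

Distinct primary indices give incongruent $z_l$. Therefore, an index under consideration is primary exactly when its $\tau_l$ is the largest among those with the same $z_l$ modulo $2$. This description is independent of the tower. Since $k+1$ is primary in the first tower, $y_{k+1}$ is a multiple of some $y_l'$ with $\alpha_l'\in R$. Both have image $2z_{k+1}$, so they are equal. Move stage $l$ of the second tower to position $k+1$ and continue.

Finally, $\alpha_j'\equiv\alpha_j$ because $(y_j+\alpha_j)/2$ and $(y_j+\alpha_j')/2$ both lie in $\Lambda$.
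\end{proof}

In this situation, we call $j$ \emph{twisted} if $\alpha_j'\ne\pm\alpha_j$. Let $\Gamma$ be the rational span of the solitary classes of step $1$.

\begin{pr}\label{p:types}
Consider two reduced towers with $y_j'=y_j$ as above, and assume $(*)$. If $y_h$ is solitary of step $1$, then $\alpha_h=\alpha_h'=0$. If $j$ is twisted, then $\beta=\alpha_j$ and $\beta'=\alpha_j'$ have the form \textup{(\ref{e:two})}, and one of the following holds:
\begin{itemize}
\item[(I)] $y_j$ has step $2$, and $y_i$ and $\gamma$ are nonzero multiples of two different solitary classes of step $1$;
\item[(II)] $y_j$ has step $3$, $y_i$ has step $2$, and $\alpha_i,\alpha_i',\gamma\in\Gamma$.
\end{itemize}
\end{pr}

\begin{proof}
Suppose that $y_h^2=0$ and $\alpha_h\ne0$. By Lemma~\ref{l:root} and (\ref{e:depth}), $\alpha_h$ is a multiple of some $y_l$ with $\alpha_l=0$. Since the tower is reduced, $\alpha_h=\pm x_l$. Then $y_h$ and $y_l/2$ are primitive and congruent modulo $2$, so $y_h$ is not solitary. The same holds in the second tower. Together with $\alpha_h'\equiv\alpha_h$, this also shows that no index of step $1$ is twisted.

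Now let $j$ be twisted, and apply Lemma~\ref{l:two}. We have $\gamma\ne0$, since otherwise $y_j^2=0$. The congruence $\alpha_j'\equiv\alpha_j$ gives $a-b\in\ZZ$. Hence $ab\ne0$, since otherwise one of the towers would admit (R1). From
$$y_j^2=(a^2+b^2)\,y_i^2+2ab\,y_i\gamma$$
we see that $y_i$ occurs in $y_j^2$, and so does every class occurring in $\gamma$ or in $y_i^2$. Thus $y_j$ is ambiguous. By $(*)$, all these classes are solitary, and $y_i$ has step $1$ or $2$.

If $y_i$ has step $1$, then $\gamma^2=0$, and Lemma~\ref{l:root} gives (I). Let $y_i$ have step $2$. Each of $\alpha_i,\alpha_i',\gamma$ is a square root of $y_i^2$ involving only indices smaller than $i$. As $y_i$ is solitary, none of them is a multiple of a single $y_h$. So they have step $1$, by Lemma~\ref{l:root}. Every $y_h$ occurring in a class of step $1$ with nonzero square also occurs in that square. This gives (II).
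\end{proof}

\section{Taming forms on towers of sphere bundles.}\label{s:tame}

Here we prove that the sufficiency in (\ref{e:kah}) holds over an arbitrary almost complex base, provided that the bundle has one holomorphic section. This lets us recognize a symplectic Bott manifold from an almost complex structure that may be far from the standard one.

Let $(X,J)$ be a closed almost complex manifold. A class in $H^2(X,\mathbb R)$ is \emph{tame} if it contains a closed form $\Omega$ with $\Omega(w,Jw)>0$ for all $w\ne0$. Taming is an open condition on $J$ and a convex condition on $\Omega$. Hence, if a class is tame along a path of almost complex structures, a partition of unity gives a path of taming forms in that class. By Moser's theorem, any two taming forms in the class at the ends of the path are isotopic. Closeness of almost complex structures always refers to the $C^0$-topology.

A connection $\nabla$ on a complex vector bundle $E\to X$ of rank two defines an almost complex structure on $\PP(E)$. It is the lift of $J$ on the horizontal spaces and the usual structure on the fibers. It depends continuously on $J$ and $\nabla$, and for fixed $J$ it depends only on $\db=\nabla^{0,1}$. Sections killed by $\db$ are called holomorphic. A line subbundle $E_1\subset E$ defines a section of $\PP(E)$ with normal class $c_1(E/E_1)-c_1(E_1)$. We call this section \emph{parallel} if $\nabla$ preserves $E_1$. As before, $y$ denotes the first Chern class of the vertical tangent bundle.

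\begin{lem}\label{l:tame}
Suppose that $\PP(E)$ has a parallel section with normal class $\alpha$. If $t>0$ and both $\xi\pm t\alpha$ are tame on $X$, then $\xi+ty$ is tame on $\PP(E)$.
\end{lem}

\begin{proof}
Choose a smooth complement $E_2$ to the invariant subbundle $E_1$. Then $\nabla=\nabla_0+A$, where $\nabla_0$ is a direct sum connection and $A$ has values in $\mathrm{Hom}(E_2,E_1)$. Rescaling $E_1$ by $\varepsilon>0$ carries $\nabla$ to $\nabla_0+\varepsilon A$ and acts trivially on the cohomology of $\PP(E)$. By openness, it suffices to treat $\nabla_0$. So we may take $E=\OO\oplus L$, where $c_1(L)=\alpha$ and $L$ has an arbitrary connection.

Let $\omega_\pm$ be taming forms in the classes $\xi\pm t\alpha$. Choose a Hermitian metric on $L$, and let $s$ be the logarithm of the norm on the complement $L^\times$ of the zero section. The unit circle bundle has a real connection form $\theta$, of period $2\pi$, with $d\theta=\frac{\pi}{t}(\omega_--\omega_+)$. We extend $\theta$ to $L^\times$ by radial pullback. It need not be related to $\nabla$.

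Given $\delta>0$, choose a function $\phi(s)$ with $0<\phi'\le\delta$, equal to $ce^{2s}$ near $-\infty$ and to $1-ce^{-2s}$ near $+\infty$, for some $c>0$. The form
$$\Omega=\omega_++\tfrac{t}{\pi}\,d(\phi\theta)=(1-\phi)\,\omega_++\phi\,\omega_-+\tfrac{t}{\pi}\,\phi'\,ds\wedge\theta$$
extends smoothly to $\PP(E)$. It has area $2t$ on the fibers and restricts to $\omega_+$ on the zero section, so its class is $\xi+ty$. Along either coordinate section it is the direct sum of $\omega_\pm$ and a positive area form, and therefore it tames $J$ there.

On $L^\times$, the form $\lambda=\theta+ds\circ J$ is $\CC^*$-invariant and vanishes on the fibers. Hence it comes from $X$. For a tangent vector $w$, put $p=ds(w)$ and $q=ds(Jw)$. Then
\begin{align*}
(ds\wedge\theta)(w,Jw)&=p^2+q^2+p\,\lambda(Jw)-q\,\lambda(w)\\
&\ge\tfrac12(p^2+q^2)-\tfrac12\bigl(\lambda(w)^2+\lambda(Jw)^2\bigr).
\end{align*}
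Since $X$ is compact, the form $(1-\phi)\omega_++\phi\omega_-$ absorbs the negative term when $\delta$ is small. Then $\Omega$ tames $J$ everywhere.
\end{proof}

An almost complex structure on $M_k$ is \emph{split} if it is obtained, stage by stage, from arbitrary connections on $L_1,\dots,L_k$. The Chern connections give the standard complex structure.

\begin{pr}\label{p:rec}
Let $\omega$ be a K\"ahler form on $M=M_n$, let $0\le k\le n$, and let $J^0$ be a split structure on $M_k$. Then $J^0$ has an open neighborhood $\mathcal U$, in the space of all almost complex structures on $M_k$, with the following property.

Let $X=X_n\to\dots\to X_k=M_k$ be a sequence of bundles $X_j=\PP(E_j)$ with connections. Suppose that each has a parallel section with normal class $\pm\alpha_j$, where classes are written in terms of the $y_i$. Give $X$ the structure induced by some $J\in\mathcal U$. Then $[\omega]$ is tame on $X$. For any taming form $\Omega$ in this class, there is a symplectomorphism $(X,\Omega)\cong(M,\omega)$ preserving all $y_j$.
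\end{pr}

\begin{proof}
Substitute $\pm\alpha_j$ for $y_j$ in $[\omega]$, successively for $j=n,\dots,k+1$. By (\ref{e:kah}), this gives finitely many K\"ahler classes on $M_k$. By Lemma~\ref{l:tame}, they are tame for every split structure. Let $\mathcal U$ be a path connected open neighborhood of $J^0$ on which they remain tame.

Smooth line bundles are classified by $c_1$. So, by choosing complements to the invariant subbundles, we can identify $X$ with $M$ stage by stage. This preserves the $y_j$ and takes each given section to a coordinate section. Deform $J$ to $J^0$ inside $\mathcal U$, and then to the standard structure through split ones. Next, deform the connections above $M_k$ linearly to the standard ones. The given sections remain parallel throughout. By Lemma~\ref{l:tame}, the class $[\omega]$ is tame along the whole path, and Moser's theorem applies.
\end{proof}

\section{Almost complex deformations of split bundles.}\label{s:def}

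In this section, we create sections with a new normal class by small changes of $\db$. The first construction identifies small deformations of two different split bundles. The second takes place one stage higher in the tower and produces only a section. All bundles carry connections and fixed Hermitian metrics.

\begin{defn}
Let $N$ and $Q$ be line bundles on a closed almost complex manifold. Smooth sections $f$ of $N$ and $g$ of $Q$ form an \emph{admissible pair} if $f$ is holomorphic, and $g$ is holomorphic and nowhere zero on a neighborhood of $\{f=0\}$.
\end{defn}

\begin{pr}\label{p:kos}
Let $(f,g)$ be an admissible pair. Put $E=N\oplus Q$ and $E'=\OO\oplus(N\otimes Q)$, with their connections $\nabla$ and $\nabla'$. There are arbitrarily small $(0,1)$-forms $e,e'$ with values in $\mathrm{End}\,E$ and $\mathrm{End}\,E'$, and a smooth isomorphism $\Phi:E'\to E$, such that
$$(\db-e)\circ\Phi=\Phi\circ(\db+e').$$
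Moreover, $\nabla'+e'$ preserves the summand $\OO$. In particular, $\db-e$ is the $(0,1)$-part of a connection for which $\PP(E)$ has a parallel section with normal class $c_1(N)+c_1(Q)$.
\end{pr}

\begin{proof}
Let $\chi$ be a cutoff function equal to $1$ near $\{f=0\}$ and supported where $g$ is holomorphic and nonzero. For $\varepsilon>0$, set
$$\Phi=\begin{pmatrix}f&-\varepsilon\chi/g\\ \varepsilon\chi g&\varepsilon^2(1-\chi^2)/f\end{pmatrix}.$$
This matrix is smooth, has determinant $\varepsilon^2$, and is holomorphic near $\{f=0\}$. Where $f\ne0$,
\begin{equation}\label{e:ldu}
\Phi=\begin{pmatrix}1&0\\ \varepsilon\chi g/f&1\end{pmatrix}
\begin{pmatrix}f&0\\0&\varepsilon^2/f\end{pmatrix}
\begin{pmatrix}1&-\varepsilon\chi/(fg)\\0&1\end{pmatrix}.
\end{equation}
Hence $\db\Phi=e\Phi+\Phi e'$ everywhere, with
$$e=\varepsilon\begin{pmatrix}0&0\\ (g/f)\,\db\chi&0\end{pmatrix},\qquad
e'=-\varepsilon\begin{pmatrix}0&\db\chi/(fg)\\0&0\end{pmatrix}.$$
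For the last assertion, transport $\nabla'+e'$ to $E$ by $\Phi$.
\end{proof}

\begin{rem}
Without the cutoff, this is the Koszul extension that relates the Hirzebruch surfaces $F_m$ and $F_{m+2}$. For monomials $f$ and $g$, the outer factors in (\ref{e:ldu}) are cut-off versions of the root automorphisms used to reglue toric varieties in \cite{ma}.
\end{rem}

Now let $Y=\PP(\OO\oplus L)$ over a closed almost complex manifold, and put $\rho=c_1(L)$. The tautological subbundle of the pullback of $\OO\oplus L$ is preserved by $\db$. Let $H$ be its dual, with a connection inducing this $\db$. The two projections of $\OO\oplus L$ give holomorphic sections $Z$ of $H$ and $G$ of $H\otimes L$. Their zero sets are the disjoint coordinate sections, of classes $(y-\rho)/2$ and $(y+\rho)/2$.

\begin{pr}\label{p:nest}
Let $m,k,l$ be positive integers, and let $(f,g)$ be an admissible pair of sections of $N$ and $N\otimes L^{-m}$ on the base of $Y$. Put
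$$U=N\otimes H^m,\qquad V=N\otimes(H\otimes L)^{-m},\qquad E=U^k\oplus V^l.$$
Then $E$ has connections, with $(0,1)$-parts arbitrarily close to the given one, for which $\PP(E)\to Y$ has a parallel section with normal class $k\,c_1(U)+l\,c_1(V)$.
\end{pr}

\begin{proof}
A nowhere zero section $\sigma=(\sigma_1,\sigma_2)$ of $E$ spans a trivial subbundle, which has the required normal class. Subtracting its second fundamental form from the connection makes it invariant. This changes $\db$ by a form of norm
$$\mathcal E(\sigma)=|\sigma_1\db\sigma_2-\sigma_2\db\sigma_1|/|\sigma|^2.$$
So it suffices to make $\mathcal E(\sigma)$ uniformly small.

Fix a function $\psi:Y\to[0,1]$ equal to $0$ near $\{Z=0\}$ and to $1$ near $\{G=0\}$. For small $\varepsilon>0$, define smooth sections of $U$, $V$ and $E$ by
$$F=fZ^m+\varepsilon gG^m,\qquad W=\varepsilon\psi\,\frac{g}{Z^m}-(1-\psi)\,\frac{f}{G^m},\qquad\sigma=(F^k,\,cW^l),$$
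where $c=\varepsilon^{k-1/2}$. We have the identities
\begin{equation}\label{e:ids}
fZ^m=\psi F-(ZG)^mW,\qquad\varepsilon gG^m=(1-\psi)F+(ZG)^mW.
\end{equation}
At a common zero of $F$ and $W$ with $ZG\ne0$, they give $f=g=0$. The same follows directly from the definitions if $Z=0$ or $G=0$. Since $f$ and $g$ have no common zero, $\sigma$ is nowhere zero.

Below, $C$ denotes positive constants independent of $\varepsilon$. The norms of $F$, $W$ and $\db W$ are at most $C$. Using $c|W|^l\le|\sigma|$ and $|F|^k\le|\sigma|$, we get $\mathcal E(\sigma)\le C(T_1+T_2)$, where
$$T_1=|\db F|\,|\sigma|^{-1/k},\qquad T_2=c\,|F|^k|W|^{l-1}|\db W|\,|\sigma|^{-2}.$$
Choose $r>0$ so that $g$ is holomorphic and nonzero on a neighborhood of $\{|f|\le r\}$.

First suppose $|f|\ge r$. On the support of $\psi$, the norm of $Z$ is bounded below. So $|F|\ge1/C$ there for small $\varepsilon$, and $T_2\le Cc$. Off this support, $W=-f/G^m$ is holomorphic and $|W|\ge1/C$, so $T_2=0$. In both cases $|\sigma|\ge c/C$. As $|\db F|\le C\varepsilon$, we obtain
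$$T_1\le C\varepsilon c^{-1/k}=C\varepsilon^{1/(2k)}.$$

Next suppose $|f|\le r$. Then $T_1=0$ and $\db W=F\,\db\psi/(ZG)^m$. So only the support of $d\psi$ matters. There $|\db W|\le C|F|$, and (\ref{e:ids}) gives $\max(|F|,|W|)\ge\varepsilon/C$. Put $\nu=\varepsilon^{1/(4k)}$. If $|F|\le\nu|W|$, then
$$T_2\le C\nu\,c\,|F|^k|W|^l|\sigma|^{-2}\le C\nu.$$
If $|F|\ge\nu|W|$, then $|F|\ge\nu\varepsilon/C$, and
$$T_2\le Cc\,|F|^{1-k}\le C\varepsilon^{1/2}\nu^{1-k}\le C\varepsilon^{1/4}.$$
Thus $\mathcal E(\sigma)\to0$ uniformly as $\varepsilon\to0$.
\end{proof}

A holomorphic line bundle that is trivial on a curve need not be trivial near it. With nonintegrable connections this obstruction disappears, even for several curves at once. This will supply the admissible pairs.

\begin{lem}\label{l:flat}
Let $D_1,\dots,D_r$ be distinct smooth connected curves on a smooth projective surface. Let $Q,N_1,\dots,N_r$ be holomorphic line bundles, and let $m_1,\dots,m_r$ be nonzero integers such that $N_s\otimes Q^{m_s}$ has degree zero on $D_s$. Give the $N_s$ their Chern connections. Then $Q$ has a connection for which every $N_s\otimes Q^{m_s}$ has a smooth section that is holomorphic and nowhere zero near $D_s$.
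\end{lem}

\begin{proof}
By the degree condition, $N_s\otimes Q^{m_s}$ has a smooth section $g_s$ with no zeros near $D_s$. Near each of the finitely many points where $D_s$ meets another of the curves, write $g_s=e^\varphi h$ with $h$ holomorphic, and cut off $\varphi$. In this way we may assume that $\db g_s=0$ near these points, for the original operator $\db$.

Choose a cutoff $\chi_s$, equal to $1$ near $D_s$, with support so close to $D_s$ that $\eta_s=\chi_s\,\db g_s/(m_sg_s)$ is defined and vanishes near all the other curves. Subtract $\sum_s\eta_s$ from the Chern connection of $Q$.
\end{proof}

\section{Matching the two towers.}\label{s:match}

We now prove Theorem~\ref{t:main}. After realizing the reductions symplectically, we deform some stages from the side of $M$ and others from the side of $M'$. The resulting almost complex manifold satisfies the hypotheses of Proposition~\ref{p:rec} for both towers.

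\begin{lem}\label{l:red}
Let $M'$ be obtained from $M$ by a reduction, and let $\omega$ and $\omega'$ be K\"ahler forms in the same class. Then there is a symplectomorphism $(M,\omega)\cong(M',\omega')$ preserving all $y_l$.
\end{lem}

\begin{proof}
Let $\alpha_j=by_i$, where we may assume $b>0$, and let $\alpha_j'$ be its replacement. Let $Z,G$ be the sections from Section~\ref{s:def} for $M_i=\PP(\OO\oplus L_i)$. On $M_{j-1}$, take $(f,g)=(G^b,Z^{-b})$ for (R1) and $(f,g)=(G^{b+1/2},Z^{1/2-b})$ for (R2), with $g$ cut off near $\{Z=0\}$. This is an admissible pair, with $c_1(N)-c_1(Q)=\alpha_j$ and $c_1(N)+c_1(Q)=\alpha_j'$.

By Proposition~\ref{p:kos}, there are structures on $M_j$, arbitrarily close to the standard one, having a parallel section with normal class $\alpha'_j$. Keep the standard connections at the other stages. Now apply Proposition~\ref{p:rec} to $M$ with $k=j$, and to $M'$ with $k=0$.
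\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By Lemmas~\ref{l:redk} and~\ref{l:red}, we may assume that both towers are reduced. By Proposition~\ref{p:normal}, we may assume that the given isomorphism takes $y_j'$ to $y_j$. We need a symplectomorphism preserving all these classes.

\smallskip
\emph{The subtowers.} By Proposition~\ref{p:types}, the solitary stages of step $1$ form a product $P$ of projective lines in both towers, and $H^2(P,\QQ)=\Gamma$. Let $I$ be the set of indices $i$ of step $2$ with $\alpha_i\in\Gamma$. It contains all twisted indices of type (I), and $\alpha_i'\in\Gamma$ for $i\in I$. Let $B$ and $B'$ be the fiber products over $P$ of the stages $i\in I$ of the two towers.

Divide the twisted indices of type (II) into two sets, using the coefficients in (\ref{e:two}). Put $j\in S$ if $|a|>|b|$, and $j\in S'$ if $|a|<|b|$. Let $M_S$ be the fiber product over $B$ of the stages $j\in S$ of the first tower. Let $M'_{S'}$ be the fiber product over $B'$ of the stages $j\in S'$ of the second tower. Each is an initial part of its tower after reordering. We will choose split structures on them.

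\smallskip
\emph{The connections.} We use the following consequence of Lemmas~\ref{l:root} and~\ref{l:two}. Suppose that $\beta,\beta'\in\Gamma$ satisfy $\beta^2=\beta'^2\ne0$ and $\beta'\ne\pm\beta$. Then both come from one factor $\PP^1\times\PP^1$ of $P$, which is determined by $\beta^2$. Moreover, one of the classes $\pm\beta\pm\beta'$ is ample on that factor.

For $i\in I$, choose holomorphic line bundles $N_i,Q_i$ on $P$ with
$$c_1(N_i)=(\alpha_i'+\alpha_i)/2,\qquad c_1(Q_i)=(\alpha_i'-\alpha_i)/2.$$
If $i$ is not twisted, choose the signs of $\alpha_i,\alpha_i'$ so that $N_i$ is trivial, and put $f_i=1$. If $i$ is twisted, choose the signs so that $N_i$ is ample on its factor $\PP^1\times\PP^1$, and let $f_i$ be a section of $N_i$ defining a smooth curve there. The bundle $Q_i$ has degree zero on this curve, since $\alpha_i'^2=\alpha_i^2$. In both cases
$$L_i=N_i\otimes Q_i^{-1},\qquad L_i'=N_i\otimes Q_i.$$

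Let $j\in S$, and write $\alpha_j=ay_i+b\gamma$, $\alpha_j'=by_i+a\gamma$ with $i\in I$. Since $\alpha_j$ and $\alpha'_j$ matter only up to sign, we may assume $a>|b|$, and we may replace $(b,\gamma)$ by $(-b,-\gamma)$. The classes
$$u=\frac{\alpha_j'+\alpha_j}2=(a+b)\,\frac{\gamma+y_i}2,\qquad
v=\frac{\alpha_j'-\alpha_j}2=(a-b)\,\frac{\gamma-y_i}2$$
are integral. Put $L=L_i^{\pm1}$ and $\rho=c_1(L)$, with the sign specified below. Let $Z,G$ be the corresponding sections on $\PP(\OO\oplus L)\to P$.

If $\gamma=\pm\alpha_i$, take $\rho=\gamma$. Then $G^{a+b}$ and a cutoff of $Z^{b-a}$ form an admissible pair with classes $u$ and $v$, for any connection on $L$.

If $\gamma\ne\pm\alpha_i$, choose the signs of $\gamma$ and $\rho$ so that $p=(\gamma+\rho)/2$ is ample on the factor $\PP^1\times\PP^1$ determined by $y_i^2$. Let $m$ be the least positive integer with $mp$ integral. We have
$$u=(a+b)\Bigl(p+\frac{y_i-\rho}2\Bigr),\qquad v=(a-b)\Bigl(p-\frac{y_i+\rho}2\Bigr).$$
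Integrality therefore gives $a+b=km$ and $a-b=lm$ with positive integers $k,l$. Let $N$ be the holomorphic line bundle of class $mp$, and let $f$ be a section of $N$ defining a smooth curve. The bundle $N\otimes L^{-m}$ has class $m(\gamma-\rho)/2$, so it has degree zero on this curve. The bundles $U^k$ and $V^l$ of Proposition~\ref{p:nest} have classes $u$ and $v$.

Make the same choices for $j\in S'$, with the roles of the two towers exchanged. For a fixed $i\in I$, we have now chosen finitely many curves on a single surface, and we may take them to be distinct. On each of them, some bundle has degree zero, and this bundle is a holomorphic line bundle tensored with a nonzero power of $Q_i$. Give $Q_i$ the connection from Lemma~\ref{l:flat}, and give $N_i$ its Chern connection. Then each of the sections $f_i$ and $f$ belongs to an admissible pair.

The induced connections on $L_i$ and $L_i'$ define split structures $J_B$ on $B$ and $J_{B'}$ on $B'$. For $j\in S$, the $j$-th stage of $M_S$ is $\PP(E_j)$, where $E_j$ is the sum of the above line bundles with classes $u$ and $v$. Indeed, $u-v=\alpha_j$. Their connections extend $J_B$ to a split structure on $M_S$. Let $\mathcal U$ be its neighborhood from Proposition~\ref{p:rec} for $(M,\omega)$. Define $\mathcal U'$ on $M'_{S'}$ in the same way, using $(M',\omega')$.

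\smallskip
\emph{The deformations.} We deform the upper stages first. For $j\in S$, Proposition~\ref{p:kos} or~\ref{p:nest} gives a connection on $E_j$ having a parallel section with normal class $u+v=\alpha_j'$. Choose these connections so that the structure they induce on $M_S$ over $J_B$ lies in $\mathcal U$, and keep them fixed. By continuity, the induced structure still lies in $\mathcal U$ when $J_B$ is replaced by any sufficiently close structure. Likewise, fix connections for $j\in S'$ having parallel sections with normal classes $\pm\alpha_j$. We choose them so that the induced structure on $M'_{S'}$ lies in $\mathcal U'$ for all structures on $B'$ close to $J_{B'}$.

Now apply Proposition~\ref{p:kos} to $N_i,Q_i$ for all $i\in I$, and take fiber products over $P$. We obtain a structure $J$ arbitrarily close to $J_B$, a structure $J'$ arbitrarily close to $J_{B'}$, and an isomorphism $(B,J)\cong(B',J')$ of almost complex manifolds over $P$. It preserves the classes $y_i$, because it is induced by isomorphisms of complex vector bundles.

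Use this isomorphism to form $M_S\times_BM'_{S'}$. The remaining indices are not twisted. Add their stages $\PP(\OO\oplus L_j)$ in the original order, with direct sum connections, and call the resulting almost complex manifold $X$.

As a tower over $M_S$, the manifold $X$ has parallel sections with normal classes $\pm\alpha_j$, and the structure on $M_S$ lies in $\mathcal U$. As a tower over $M'_{S'}$, it has parallel sections with normal classes $\pm\alpha'_j$, and the structure on $M'_{S'}$ lies in $\mathcal U'$. By Proposition~\ref{p:rec}, there is a taming form $\Omega$ on $X$ in the class $[\omega]=[\omega']$, and
$$(M,\omega)\cong(X,\Omega)\cong(M',\omega')$$
by symplectomorphisms preserving every $y_j$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:main}]
In case (a), condition $(*)$ is empty. If the rational ring is that of $(\PP^1)^n$, then $H^2(M,\QQ)$ is spanned by classes of square zero, so all $y_j$ have step $1$ by Lemma~\ref{l:root}.

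In cases (b) and (c), the classes $x_j^2=\alpha_jx_j$ vanish modulo $2$, so all $\alpha_j$ are even. Then the $y_j/2$ form a basis of $\Lambda$, and every $y_j$ of step $1$ is solitary. This proves (b). For (c), note that $y_1^2=y_2^2=0$. Hence all steps are at most $3$, and if step $3$ appears, there is exactly one $y_i$ of step $2$.
\end{proof}

We finish with an example in which the two twisted stages cannot be changed separately.

\begin{ex}\label{ex}
Let $n=4$, $\alpha_1=\alpha_2=\alpha_1'=\alpha_2'=0$ and $\gamma=15x_1+x_2$. Consider the towers with
$$\alpha_3=5x_1+3x_2,\quad\alpha_4=2y_3-\gamma
\qquad\text{and}\qquad
\alpha_3'=3x_1+5x_2,\quad\alpha_4'=y_3-2\gamma.$$
We have $y_3^2=\alpha_3^2=\alpha_3'^2=\gamma^2=30x_1x_2$, and $y_3,\alpha_3,\alpha_3',\gamma$ are congruent modulo $2$. So the two towers have the same integral cohomology ring. The class $y_3$ has step $2$, and $y_4$ has step $3$. By (\ref{e:kah}), the class
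$$43x_1+23x_2+3y_3+y_4$$
is K\"ahler for both towers. By Theorem~\ref{t:main}, the corresponding symplectic $8$-manifolds are symplectomorphic.

However, this class is K\"ahler for neither mixed tower. For $(\alpha_3,\alpha_4')$, the substitutions $y_4\mapsto\alpha_4'$ and $y_3\mapsto-\alpha_3$ give $-7x_1+9x_2$. For $(\alpha_3',\alpha_4)$, the substitutions $y_4\mapsto\alpha_4$ and $y_3\mapsto-\alpha_3'$ give $13x_1-3x_2$.
\end{ex}

\end{document}
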